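\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IAA}{\mathscr{A}}
\newcommand{\IHH}{\mathscr{H}}
\newcommand{\IKK}{\mathscr{K}}
\newcommand{\IWW}{\mathscr{W}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\slim}{\operatorname*{s-lim}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Theoreme}{Theorem}
\renewcommand{\theTheoreme}{\Alph{Theoreme}}
\newtheorem*{Corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering theory via the maximum principle]{A maximum principle proof of the G\"uneysu--Thalmaier scattering criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

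\begin{abstract}
We give a short proof of the integral criterion of G\"uneysu and Thalmaier for the existence and completeness of the wave operators of two quasi-isometric complete Riemannian metrics. One application of the maximum principle on a ball replaces all the stochastic analysis in the original proof, with no loss in the constant. The trace class condition is then read off from the difference of the two quadratic forms. A separate short argument shows that it suffices to check the criterion for one of the two metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ and $h$ be complete, quasi-isometric Riemannian metrics on a manifold $M$, with Laplace--Beltrami operators $H_g,H_h\geq0$. If the metrics are close enough at infinity, one expects the absolutely continuous parts of $H_g$ and $H_h$ to be unitarily equivalent. Scattering theory supplies such an equivalence whenever the wave operators $W_\pm(H_h,H_g,I)$ exist and are complete, where $I$ is the identity map between the two $L^2$-spaces. The problem is to say in geometric terms how close is enough.

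M\"uller and Salomonsen \cite{MS} gave an answer for bounded curvature which involves derivatives of $g-h$. Hempel, Post and Weder \cite{HPW} showed that it suffices to integrate a pointwise deviation $\delta_{g,h}$ of the metrics against a weight built from local lower bounds on the Ricci curvatures and the injectivity radii. G\"uneysu and Thalmaier \cite{GT} then removed the injectivity radii. Their main theorem, stated in full as Theorem~\ref{main} below, amounts to the following:\smallskip

\emph{The wave operators exist and are complete if, for some $s>0$ and for $j=g,h$,
$$
\int \big(1+K_j(x)\big)\,\sup_{y\in M}P^j_s(x,y)\;\delta_{g,h}(x)\,d\mu_j(x)<\infty .
$$
Here $P^j_s(x,y)$ is the heat kernel, $\mu_j$ is the volume measure, and $-K_j(x)\leq0$ bounds $\Ric_j$ from below on the ball of radius $1/2$ about $x$.}\smallskip

The proof in \cite{GT} has two parts. The first is a pointwise gradient bound for the heat semigroup. It uses Brownian motion, damped stochastic parallel transport, a localized Bismut formula, and the construction and estimate of an auxiliary random process from \cite{TW98,TW11}. The second part factorizes a commutator through fiberwise polar decompositions (the ``HPW formula'') and feeds it into a semigroup variant of the Belopol'skii--Birman theorem. The later results for Dirac operators \cite{BG} and for the Hodge Laplacian \cite{Ba} also rest on Bismut formulae. We know of no other proof of the criterion.

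The purpose of this note is to prove the same theorem by simpler means.
\begin{itemize}
\item For the gradient bound, we apply the maximum principle on one compact ball to the function
$$
a(t)\,\phi^2\,|dP_tf|^2+(P_tf)^2-P_t(f^2),
$$
where $a$ and the cut-off $\phi$ are explicit. This bounds $P_tf$ and $dP_tf$ at once. The geometric input is Bochner's formula and the Laplacian comparison theorem, which the stochastic proof needs as well. No gradient estimate is quoted.
\item For the scattering part, we use the single operator $Gu=\delta_{g,h}^{1/2}(u,du)$. The gradient bound makes it Hilbert--Schmidt on bounded energy intervals, and the textbook form of the Belopol'skii--Birman theorem then applies directly.
\end{itemize}

The ideas have the following sources. Verifying the Belopol'skii--Birman hypotheses by splitting the difference of the forms into two Hilbert--Schmidt factors is the strategy of \cite{HPW}; our identity \eqref{comm} is their formula without the polar decompositions. Controlling these factors by the heat semigroup is the idea of \cite{GT}. The maximum principle argument is Bernstein's classical method, localized with Calabi's trick \cite{Ca} as in \cite{LY,Ko}. It yields a local form of the reverse Poincar\'e inequality \cite[Section~4.7]{BGL}; local inequalities of this type were obtained probabilistically in \cite{ATW}. The cosine cut-off, and the role of the quantity $3|d\phi|^2-\phi\Delta\phi$, go back to \cite{TW98,TW11}.

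Finally, the operator $G$ leads to an improvement that appears to be new (Theorem~\ref{one}):\smallskip

\emph{It is enough that the above integral is finite for one of the two metrics.}\smallskip

The proof of Theorem~\ref{main} occupies Sections~\ref{sgrad} and~\ref{smain}, and does not use this supplement.

\section{Main results}

Throughout, $M$ is a connected smooth manifold without boundary, of dimension $m\geq2$. Metrics are smooth, function spaces are complex, and scalar products are antilinear in the first slot. For a Riemannian metric $j$, we write $\mu_j$ for the volume measure, $B_j(x,r)$ for the open balls, and $(\cdot,\cdot)_j$, $|\cdot|_j$ for the scalar product and norm of covectors. The symbols $\langle\cdot,\cdot\rangle_j$ and $\|\cdot\|_j$ refer to $L^2(M,j)$, and also to the space $\Omega^1_{L^2}(M,j)$ of square integrable $1$-forms.

Let $H_j$ be the Friedrichs extension of $-\Delta_j$, that is, the self-adjoint operator associated with the form $\langle dv,du\rangle_j$ on $W^{1,2}_0(M,j)$. Its spectral measure is $E_j$, and $P^j_t=\exp(-tH_j)$ has the integral kernel $P^j_t(x,y)$. For complete $j$, the weights of \cite{GT} are the finite numbers\footnote{In the arXiv version of \cite{GT}, the inequality in the definition of $\Psi_1$ is printed as $\Ric\geq C$, which would put the infimum there at $-\infty$ for every metric. We read it as $\Ric\geq-C$. This gives the local lower Ricci bound that is announced in the introduction of \cite{GT} and used in its proof.}
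\begin{align*}
\Psi_{1,j}(x)&:=\min\{K\geq0:\ \Ric_j\geq-Kj\text{ on }B_j(x,1/2)\},\\
\Psi_{2,j}(x)&:=\pi^2(m+3)+\pi\sqrt{(m-1)\Psi_{1,j}(x)}+4\Psi_{1,j}(x),\\
\Psi_{3,j}(x,s)&:=\frac{\Psi_{2,j}(x)}{1-\exp(-s\Psi_{2,j}(x))},\qquad
\Psi_{4,j}(x,s):=\sup_{y\in M}P^j_s(x,y).
\end{align*}

Two metrics $g,h$ determine a positive, $g$-self-adjoint endomorphism $\IAA$ of the cotangent bundle through $(\alpha,\beta)_h=(\alpha,\IAA\beta)_g$. Then $d\mu_h=\rho\,d\mu_g$ with $\rho=(\det\IAA)^{-1/2}$. The deviation of the metrics is the function
$$
\delta_{g,h}:=2\sinh(m\ell/4),\qquad\text{where }\ \ell(x):=\max_{\lambda\in\spec\IAA(x)}|\log\lambda| ;
$$
it is symmetric in $g$ and $h$. The metrics are \emph{quasi-isometric} if $C^{-1}g\leq h\leq Cg$ for a constant $C$, or equivalently if $\ell$ is bounded. In that case $I:L^2(M,g)\to L^2(M,h)$, $If:=f$, is bounded and has a bounded inverse.

We can now state the theorem of G\"uneysu and Thalmaier. The terminology of scattering theory is recalled in the appendix.

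\begin{Theoreme}[\cite{GT}]\label{main}
Let $g,h$ be complete, quasi-isometric metrics on $M$. Suppose that there is an $s>0$ such that
\begin{equation}\label{hyp}
\int\Psi_{3,j}(x,s)\,\Psi_{4,j}(x,s)\,\delta_{g,h}(x)\,d\mu_j(x)<\infty
\end{equation}
for $j=g$ and for $j=h$. Then the limits
$$
W_\pm(H_h,H_g,I)=\slim_{t\to\pm\infty}e^{itH_h}Ie^{-itH_g}P_\ac(H_g)
$$
exist, and these wave operators are complete. They are partial isometries with initial space $\Ran P_\ac(H_g)$ and final space $\Ran P_\ac(H_h)$. In particular, $\spec_\ac(H_g)=\spec_\ac(H_h)$.
\end{Theoreme}

Curvature enters only through the next estimate. Its gradient part is the bound that \cite{GT} derives from the Bismut formula.

\begin{Theoreme}\label{grad}
If $g$ is complete, then for all $s>0$, $x\in M$ and $f\in L^2(M,g)$,
$$
|P^g_sf(x)|^2+|dP^g_sf(x)|_g^2\leq\Psi_{3,g}(x,s)\,\Psi_{4,g}(x,s)\,\|f\|_g^2 .
$$
\end{Theoreme}

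The supplement reads as follows.

\begin{Theoreme}\label{one}
Theorem~\ref{main} remains true if \eqref{hyp} is assumed for only one $j\in\{g,h\}$.
\end{Theoreme}

For example, the following statement is proved in \cite{GT} under the additional assumption that $\Ric_h$ is bounded below.

\begin{Corollary}
Let $g$ be complete with $\Ric_g$ bounded below, and let $h$ be quasi-isometric to $g$. If $\int\mu_g(B_g(x,1))^{-1}\delta_{g,h}(x)\,d\mu_g(x)<\infty$, then the conclusions of Theorem~\ref{main} hold.
\end{Corollary}

\begin{proof}
The metric $h$ is complete and $\Psi_{3,g}(\cdot,1)$ is bounded. The Li--Yau upper bound \cite{LY,St} gives $\Psi_{4,g}(x,1)\leq C\mu_g(B_g(x,1))^{-1}$ with $C$ independent of $x$. So \eqref{hyp} holds for $j=g$ and $s=1$.
\end{proof}

\section{Proof of Theorem \ref{grad}}\label{sgrad}

We drop $g$ from the notation. Besides Bochner's formula, we use two textbook facts.
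\begin{itemize}
\item \emph{The heat semigroup} \cite[Chapter~7]{Gr}. For $t>0$ one has $P_t(x,y)\geq0$ and $\int P_t(x,y)\,d\mu(y)\leq1$, and $P_t$ maps $L^2(M)$ continuously into $C^\infty(M)$. For $f\in C_c^\infty(M)$, the function $P_tf$ is smooth on $[0,\infty)\times M$ and solves the heat equation.
\item \emph{Laplacian comparison} \cite[Chapter~7]{Pe}. If $y\neq z$ is not a cut point of $z$, and $\Ric\geq-K$ with $K\geq 0$ along the minimizing geodesic from $z$ to $y$, then $\dist(z,\cdot)$ is smooth near $y$, and its Laplacian at $y$ is at most $(m-1)/\dist(z,y)+\sqrt{(m-1)K}$.
\end{itemize}

Fix $x\in M$ and set
$$
K:=\Psi_1(x),\quad c:=\Psi_2(x),\quad B:=B(x,1/2),\quad r:=\dist(x,\cdot),\quad\phi:=\cos(\pi r).
$$
By completeness, $\overline B$ is compact. The function $\phi$ is continuous, positive on $B$, and zero on $\partial B$. It need not be smooth, so we touch it from below by smooth functions.

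\begin{Lemma}\label{cut}
Near each $y\in B$ there is a smooth function $\psi$ with $0<\psi\leq\phi$, $\psi(y)=\phi(y)$, and
$$
K+3|d\psi|^2-\psi\Delta\psi\leq c\quad\text{at }y.
$$
\end{Lemma}

\begin{proof}
If $y=x$, take $\psi=\phi$. It is smooth near $x$, with $d\phi(x)=0$ and $\Delta\phi(x)=-\pi^2m$.

Otherwise, choose a minimizing geodesic from $x$ to $y$; it lies in $B$. Let $z$ be its point at distance $r(y)/m$ from $x$, and put $\tilde r:=r(y)/m+\dist(z,\cdot)$. Then $\tilde r\geq r$, with equality at $y$. The geodesic from $y$ to $z$ keeps minimizing beyond $z$, so $y$ and $z$ are not cut points of each other. Hence $\tilde r$ is smooth near $y$, and $\dist(z,y)=(m-1)r(y)/m$ gives
$$
\Delta\tilde r(y)\leq m/r(y)+\sqrt{(m-1)K}.
$$
Take $\psi:=\cos(\pi\tilde r)$ and let $\theta:=\pi r(y)$. Since $0\leq\sin\theta\cos\theta\leq\min(\theta,1)$, at $y$ we get
\begin{align*}
3|d\psi|^2-\psi\Delta\psi&=3\pi^2\sin^2\theta+\pi^2\cos^2\theta+\pi\sin\theta\cos\theta\,\Delta\tilde r\\
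&\leq3\pi^2+\pi^2m+\pi\sqrt{(m-1)K}=c-4K.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
By density, and by adding the estimates for the real and imaginary parts, we may assume that $f\in C_c^\infty(M)$ is real. Let $u:=P_tf$ and $a(t):=(1-e^{-2ct})/c$, so that $a,a'\geq0$ and $a'+2ca=2$. Given $\varepsilon>0$, we claim that
$$
F:=a(t)\,\phi^2|du|^2+u^2-P_t(f^2)-\varepsilon t\leq0\quad\text{on }[0,s]\times\overline B .
$$
The Cauchy--Schwarz inequality gives $u^2\leq P_t(f^2)$. So the claim holds for $t=0$ and on $\partial B$, and if it fails, then $F$ attains its maximum at some $(t_0,y)\in(0,s]\times B$. Define $\tilde F$ like $F$, with $\phi$ replaced by the function $\psi$ of Lemma~\ref{cut}. Near $(t_0,y)$, the function $\tilde F$ is smooth and $\tilde F\leq F$, with equality at that point. There we therefore have $\Delta\tilde F\leq0\leq\partial_t\tilde F$, so that
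\begin{equation}\label{max}
L\tilde F(t_0,y)\leq0,\qquad\text{where }L:=\Delta-\partial_t .
\end{equation}

On the other hand, $LP_t(f^2)=0$ and $L(u^2)=2|du|^2$. Bochner's formula reads
$$
L|du|^2=2|\nabla du|^2+2\Ric(\nabla u,\nabla u).
$$
Using the product rule and completing the square, we find at $(t_0,y)$ that
\begin{align*}
\tfrac12L(\psi^2|du|^2)
&\geq\psi^2|\nabla du|^2+4\psi\,(\nabla du,d\psi\otimes du)+\big(\psi\Delta\psi+|d\psi|^2-K\big)|du|^2\\
&=|\psi\nabla du+2\,d\psi\otimes du|^2-\big(K+3|d\psi|^2-\psi\Delta\psi\big)|du|^2\\
&\geq-c\,|du|^2 .
\end{align*}
As $\psi\leq1$, it follows that $L\tilde F\geq(2-a'-2ca)|du|^2+\varepsilon=\varepsilon$ at $(t_0,y)$. This contradicts \eqref{max} and proves the claim.

Evaluating $F$ at $(s,x)$ and letting $\varepsilon\to0$ gives
$$
a(s)\,|dP_sf(x)|^2+|P_sf(x)|^2\leq P_s(f^2)(x)\leq\Psi_4(x,s)\|f\|^2 .
$$
Both $a(s)$ and $1$ are at least $(1-e^{-cs})/c=1/\Psi_3(x,s)$, and the theorem follows.
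\end{proof}

\section{Proof of Theorem \ref{main}}\label{smain}

Write $\delta:=\delta_{g,h}$. The constants in $\lesssim$ depend only on $m$ and $\sup\ell$. By quasi-isometry, $W^{1,2}_0(M,g)$ and $W^{1,2}_0(M,h)$ are the same space $\IWW$, with equivalent norms. Since $\delta$ is bounded, so is the operator
$$
G:\IWW\longrightarrow\IKK:=L^2(M,g)\oplus\Omega^1_{L^2}(M,g),\qquad Gu:=\big(\delta^{1/2}u,\ \delta^{1/2}du\big).
$$

\begin{Lemma}\label{hs}
If \eqref{hyp} holds for $j$, then $GE_j(J)$ is Hilbert--Schmidt for every bounded interval $J$.
\end{Lemma}

\begin{proof}
For fixed $x$, the map $f\mapsto(P^j_sf(x),dP^j_sf(x))$ has rank at most $m+1$. Its squared Hilbert--Schmidt norm is thus at most $m+1$ times its squared operator norm, which Theorem~\ref{grad} bounds. So for an orthonormal basis $(e_n)$ of $L^2(M,j)$,
\begin{align*}
\sum_n\|GP^j_se_n\|_\IKK^2&\lesssim\int\delta\sum_n\big(|P^j_se_n|^2+|dP^j_se_n|_j^2\big)\,d\mu_j\\
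&\leq(m+1)\int\delta\,\Psi_{3,j}(\cdot,s)\Psi_{4,j}(\cdot,s)\,d\mu_j<\infty .
\end{align*}
Now multiply $GP^j_s$ on the right by the bounded operator $e^{sH_j}E_j(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem~\ref{bb}. We have already noted that its hypothesis (i) holds.

Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $\IAA(x)$. Each of the numbers $\log\rho$ and $\log(\rho\lambda_i)$ has the form $\frac12\sum_k\pm\log\lambda_k$, and so has modulus at most $m\ell/2$. Hence, pointwise,
\begin{equation}\label{dev}
\max\big(|\rho-1|,\,|\rho\IAA-1|_g\big)\leq e^{m\ell/2}-1=e^{m\ell/4}\delta\lesssim\delta ,
\end{equation}
where $|\cdot|_g$ is the operator norm. Thus $V_0:=\delta^{-1}(\rho-1)\oplus0$ and $V_1:=0\oplus\delta^{-1}(\rho\IAA-1)$, set to zero where $\delta=0$, are bounded multiplication operators on $\IKK$. By the definitions of $\rho$ and $\IAA$, all $u,v\in\IWW$ satisfy
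\begin{equation}\label{forms}
\begin{aligned}
\langle v,u\rangle_h-\langle v,u\rangle_g&=\langle Gv,V_0Gu\rangle_\IKK,\\
\langle dv,du\rangle_h-\langle dv,du\rangle_g&=\langle Gv,V_1Gu\rangle_\IKK .
\end{aligned}
\end{equation}

Fix a bounded interval $J$ and abbreviate $E_j(J)$ to $E_j$. If $u\in\Ran E_g$ and $v\in\Ran E_h$, then $u$, $H_gu$ and $v$ lie in $\IWW$. Since $\langle H_hv,u\rangle_h=\langle dv,du\rangle_h$ and $\langle dv,du\rangle_g=\langle v,H_gu\rangle_g$, the identities \eqref{forms} give
$$
\langle H_hv,u\rangle_h-\langle v,H_gu\rangle_h=\langle Gv,\,V_1Gu-V_0GH_gu\rangle_\IKK .
$$
In terms of operators,
\begin{equation}\label{comm}
(H_hE_h)IE_g-E_hI(H_gE_g)=(GE_h)^*\big[V_1(GE_g)-V_0(GE_g)(H_gE_g)\big].
\end{equation}
By Lemma~\ref{hs} this is a product of two Hilbert--Schmidt operators, hence trace class. This is (ii).

Lastly, $I^*I$ is multiplication by $\rho$, and $|\rho-1|\lesssim\delta^{1/2}$ by \eqref{dev}. So $\|(I^*I-1)E_gf\|_g\lesssim\|GE_gf\|_\IKK$ for all $f$. Thus $(I^*I-1)E_g$ is Hilbert--Schmidt, which gives (iii).
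\end{proof}

\section{Proof of Theorem \ref{one}}

The preceding proof used \eqref{hyp} only through the conclusion of Lemma~\ref{hs}. The Hilbert--Schmidt property is unaffected by passing to equivalent scalar products, so the roles of $g$ and $h$ can be exchanged, and it suffices to prove the next lemma. The argument is of the type used for the $\sin\Theta$ theorem of Davis and Kahan \cite{DK}. For bounded perturbations, one-sided scattering criteria are known in an abstract setting; see \cite{PV}.

\begin{Lemma}
If $GE_g(J)$ is Hilbert--Schmidt for every bounded interval $J$, then so is $GE_h(J)$.
\end{Lemma}

\begin{proof}
Identify the two $L^2$-spaces, and give $L^2$ and $\IWW$ the norms defined by $g$. Put $q_j(v,u):=\langle v,u\rangle_j+\langle dv,du\rangle_j$. The resolvents $R_j:=(H_j+1)^{-1}$ are bounded from $L^2$ to $\IWW$, and $q_j(v,R_ju)=\langle v,u\rangle_j$. So for $u,v\in\IWW$, \eqref{forms} yields
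$$
q_h\big(v,(R_h-R_g)u\big)=\big\langle Gv,\,V_0Gu-(V_0+V_1)GR_gu\big\rangle_\IKK .
$$
Choosing $v=(R_h-R_g)u$, we obtain
\begin{equation}\label{res}
\|(R_h-R_g)u\|_\IWW\lesssim\|Gu\|_\IKK+\|GR_gu\|_\IKK .
\end{equation}
For $\Lambda>0$ let $\Pi:=E_g([0,\Lambda])$ and $Q:=1-\Pi$. These are orthogonal projections in both $L^2$ and $\IWW$, and they commute with $R_g$. As $G\Pi$ is Hilbert--Schmidt, \eqref{res} shows that $QR_h\Pi=Q(R_h-R_g)\Pi$ is Hilbert--Schmidt from $L^2$ to $\IWW$.

Now let $E:=E_h(J)$ and $S:=(H_h+1)E$. Then $S$ is bounded on $L^2$ and $E=R_hES$. Inserting $1=\Pi+Q$, we see that the bounded operator $X:=QE:L^2\to\IWW$ satisfies
$$
X=Y+NXS,\qquad Y:=(QR_h\Pi)ES,\qquad N:=QR_hQ:\IWW\to\IWW .
$$
Since $\|Qu\|_g\leq\Lambda^{-1/2}\|u\|_\IWW$, we have $\|N\|\leq\Lambda^{-1/2}\|R_h\|_{L^2\to\IWW}$. Fix $\Lambda$ so large that $\|N\|\,\|S\|<1$. Iteration gives $X=\sum_{k\geq0}N^kYS^k$. This series converges in the Hilbert--Schmidt norm, because $Y$ is Hilbert--Schmidt. Hence $GE=(G\Pi)E+GX$ is Hilbert--Schmidt.
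\end{proof}

\appendix
\section{The Belopol'skii--Birman theorem}

For a self-adjoint operator $H$, let $P_\ac(H)$ be the orthogonal projection onto the space of vectors whose spectral measure is absolutely continuous, and let $\spec_\ac(H)$ be the spectrum of $H$ on that space. The following classical result is \cite[Theorem~XI.13]{RS}; see also \cite[Theorem~2.1]{HPW}. It is the only theorem of scattering theory that we use, and the proofs in \cite{HPW,GT} rest on it too.

\begin{Theorem}\label{bb}
Let $H_1,H_2\geq0$ be self-adjoint operators in separable Hilbert spaces $\IHH_1,\IHH_2$, with spectral measures $E_1,E_2$, and let $I:\IHH_1\to\IHH_2$ be bounded. Suppose that
\begin{itemize}
\item[(i)] $I$ has a bounded two-sided inverse and maps the form domain of $H_1$ onto that of $H_2$,
\end{itemize}
and that, for every bounded interval $J\subset\IR$,
\begin{itemize}
\item[(ii)] $\big(H_2E_2(J)\big)IE_1(J)-E_2(J)I\big(H_1E_1(J)\big)$ is trace class,
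\item[(iii)] $(I^*I-1)E_1(J)$ is compact.
\end{itemize}
Then the strong limits $W_\pm=\slim_{t\to\pm\infty}e^{itH_2}Ie^{-itH_1}P_\ac(H_1)$ exist. They are partial isometries, and they are complete:
$$
(\operatorname{Ker}W_\pm)^\perp=\Ran P_\ac(H_1),\qquad\Ran W_\pm=\Ran P_\ac(H_2).
$$
\end{Theorem}

Since $e^{itH_2}W_\pm=W_\pm e^{itH_1}$, the absolutely continuous parts of $H_1$ and $H_2$ are then unitarily equivalent, and so $\spec_\ac(H_1)=\spec_\ac(H_2)$.

\end{document}
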